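\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf On sufficient conditions for the stability of forms:
Hutchinson's theorem in up to five variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutchinson's test for real zeros is extended to several variables.

{\bf Theorem.} {\it There is an absolute constant $c_0$ such that, for every
M-concave function $h$ of at most five variables and every $c\ge c_0$, the form
$\sum_\alpha e^{h(\alpha)}c^{-\|\alpha\|^2/2}x^\alpha$ is stable, whatever its
degree.}

With seven variables no such constant exists. With three variables we find the
best constant. It is the root $2.52015\ldots$ of an equation in theta functions,
and it replaces Br\"and\'en's bound $2(d-1)$ for forms of degree $d$. As a
consequence, Speyer's hive theorem extends from three variables to five, and
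every integral polymatroid on five elements is the support of a stable form.
\end{abstract}

{\it 2020 Mathematics Subject Classification 26C10, 15B48, 05B35, 52B40.}

\section{Introduction and statement of results.}

We study easily verified conditions on the coefficients which force a form to be
stable. Put
$$\Delta(n,d)=\{\alpha\in{\bf Z}^n:\ \alpha_i\ge0,\ \alpha_1+\dots+\alpha_n=d\},$$
and write $\|\alpha\|^2=\sum_i\alpha_i^2$ and $\alpha(S)=\sum_{i\in S}\alpha_i$.
The unit vectors are $e_1,\dots,e_n$. A form
$f=\sum_{\alpha\in\Delta(n,d)}a_\alpha x^\alpha$ with nonnegative coefficients is
called {\it stable} if it does not vanish when all $x_i$ lie in the open upper
half-plane. Equivalently, $f$ is hyperbolic with respect to every positive vector.
For $n=2$ this means that $f(t,1)$ has only real zeros. For background see
\cite{cosw} and \cite{bh}.

Our models are a theorem of Hutchinson \cite{hut} and its analogue for matrices,
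due to Katkova and Vishnyakova \cite{kv}.

{\bf Theorem A.} {\it If $a_0,\dots,a_d>0$ and $a_k^2\ge4a_{k-1}a_{k+1}$ for
$0<k<d$, then $\sum a_kt^k$ has only real zeros.}

{\bf Theorem B.} {\it Let $m\ge2$ and $\kappa_m=4\cos^2\frac{\pi}{m+1}$. A matrix
with positive entries such that
$a_{i,j}a_{i+1,j+1}\ge\kappa_m a_{i,j+1}a_{i+1,j}$ for all $i,j$ has no negative
minor of order at most $m$. If $a_0,\dots,a_d>0$ and
$a_k^2\ge\kappa_m a_{k-1}a_{k+1}$ for $0<k<d$, the same holds for the Toeplitz
matrix of this sequence extended by zeros; that is, the sequence is $m$-times
positive.}

In both theorems a local inequality yields a global property, and the constant is
sharp and does not depend on the size of the array.

The coefficients of a ternary form fill a triangle of the triangular lattice, in
which there are three families of unit rhombi. Imposing the condition of Theorem B
on all three families, we arrive at the inequalities
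\begin{equation}\label{rh}
a_{\beta+e_i+e_j}\,a_{\beta+e_i+e_k}\ \ge\ c\,a_{\beta+2e_i}\,a_{\beta+e_j+e_k},
\qquad \beta\in\Delta(3,d-2),
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. For $c=1$ they say that $\log a_\alpha$ is a
{\it hive}. In his work on Horn's problem, Speyer \cite{sp} showed that hives are
exactly the tropicalizations of stable ternary forms. Br\"and\'en \cite{br10}
deduced the following quantitative version from Theorem A.

{\bf Theorem C.} {\it A ternary form of degree $d$ with positive coefficients is
stable if it satisfies (\ref{rh}) with $c=2(d-1)$.}

Here the constant grows with the degree, in contrast with Theorems A and B.

For more variables the role of hives is taken by M-concave functions \cite{mu}. A
function $h:\Delta(n,d)\to{\bf R}\cup\{-\infty\}$, $h\not\equiv-\infty$, is
{\it M-concave} if, whenever $h(\alpha),h(\beta)$ are finite and
$\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ such that
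$$h(\alpha)+h(\beta)\le h(\alpha-e_i+e_j)+h(\beta+e_i-e_j).$$
The tropicalization of a stable form is always M-concave \cite{br10}. The converse
fails for $n\ge7$, because no stable form is supported on the Fano matroid
\cite{br07}. Br\"and\'en and Huh \cite{bh} proved that for M-concave $h$ the form
$\sum e^{h(\alpha)}x^\alpha/\alpha!$ is Lorentzian, which is weaker than being
stable.

For $c\ge1$ let $H_n(c)$ be the class of forms of all degrees
$$f=\sum_{\alpha\in\Delta(n,d)}e^{h(\alpha)}\,c^{-\|\alpha\|^2/2}\,x^\alpha,
\qquad h\ \mbox{M-concave}.$$
These classes decrease as $c$ grows. For forms with positive coefficients,
$f\in H_2(2)$ is the hypothesis of Theorem A, and $f\in H_3(c)$ is condition
(\ref{rh}). Our principal result is this.

{\bf Theorem 1.} {\it There is an absolute constant $c_0$ such that every form in
$H_n(c_0)$, $n\le5$, is stable.}

We know of no earlier result of this kind for $n=4$ or $n=5$, even with a constant
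depending on the degree. Taking for $h$ a function with values $0$ and $-\infty$
gives the first part of the next statement.

{\bf Corollary of Theorem 1.} {\it Let $n\le5$.\\
(i) The set $B$ of bases of any integral polymatroid on $n$ elements is the
support of a stable form, namely of
$\sum_{\alpha\in B}c_0^{-\|\alpha\|^2/2}x^\alpha$.\\
(ii) The tropicalizations of stable forms in $n$ variables are exactly the
M-concave functions.}

In (ii) we follow \cite{br10}. The coefficients lie in the real closed field of
generalized Puiseux series in a large parameter $T$, and the tropicalization
records their leading exponents. For each fixed $d$, Theorem 1 is a first-order
statement, so it holds over this field by Tarski's principle. It then applies to
$a_\alpha=T^{h(\alpha)}c_0^{-\|\alpha\|^2/2}$.

Already on four elements there are polymatroids which are not linearly
representable, so (i) cannot be obtained from determinants. Particular stable
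forms of this kind, beginning with the V\'amos matroid, were found in \cite{ww},
\cite{br11} and \cite{ab}.

For three variables we can give the exact constant. For $c>1$ put
\begin{equation}\label{phi}
\vartheta(y)=\sum_{i\in{\bf Z}}c^{-(i-y)^2},\qquad
\Phi(c)=c^{3/2}\left(\frac{\vartheta(1/2)}{\vartheta(0)}\right)^2 .
\end{equation}
We shall see that $\Phi$ is strictly increasing and that the equation $\Phi(c)=4$
has a root. This root is $c_*=2.52015\ldots$

{\bf Theorem 2.} {\it Let $f=\sum_{k=0}^dp_k(x_1,x_2)x_3^k$ be a ternary form with
positive coefficients satisfying (\ref{rh}) with some $c>1$. Then\\
(i) $p_k^2\ge\Phi(c)\,p_{k-1}p_{k+1}$ for $x_1,x_2>0$ and $0<k<d$;\\
(ii) if $c\ge c_*$, then $f$ is stable.}

Neither the constant $c_*$ nor a restriction on the number of variables can be
dispensed with.

{\bf Theorem 3.} {\it \\
(i) For every $1\le c<c_*$ there is a ternary form with positive coefficients
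which satisfies (\ref{rh}) and is not stable.\\
(ii) For every $n\ge7$ and every $c\ge1$ the class $H_n(c)$ contains a form with
positive coefficients which is not stable.}

Part (ii) is a direct consequence of the known Fano example. We do not know whether
Theorem 1 holds for $n=6$. Nor do we know the best constants for $n=4$ and $n=5$;
they are at least $c_*$.

Theorem 2 has two further applications. The first uses the theorem of Helton and
Vinnikov \cite{hv}, \cite{lpr}, by which a stable ternary form equals
$\det(x_1A_1+x_2A_2+x_3A_3)$ for some positive semidefinite real matrices. The
second is the ternary counterpart of Theorem B.

{\bf Corollary of Theorem 2.} {\it \\
(i) Every positive array satisfying (\ref{rh}) with $c=c_*$ is the array of
coefficients of $\det(x_1A_1+x_2A_2+x_3A_3)$ for some positive definite real
matrices $A_1,A_2,A_3$.\\
(ii) Let $m\ge2$ and $c>1$. The sequence $p_0,\dots,p_d$ is $m$-times positive,
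for all forms as in Theorem 2 and all $x_1,x_2>0$, if and only if
$\Phi(c)\ge\kappa_m$.}

Necessity in (ii) is proved in Section 4.

Theorems 1 and 2 both begin with a reduction to polynomials in one variable
(Lemma 1). For $n=3$ these polynomials satisfy the hypothesis of Theorem A. For
$n\ge4$ they need not. The class $H_4(c)$ contains products
$f_1(x_1,x_3)f_2(x_2,x_4)$, which produce double zeros however large $c$ is. The
main work is to show that the deviation from such a product always separates the
two zeros along the real axis.

\section{Proof of Theorem 1.}

We use two facts from discrete convex analysis.

{\bf Lemma A.} {\it Let $h$ be M-concave on $\Delta(n,d)$.\\
(i) It is a pointwise limit of M-concave functions which are finite on all of
$\Delta(n,d)$.\\
(ii) If $h(\alpha),h(\beta)$ are finite and $r=\alpha_i-\beta_i>0$, then there is
an integer vector $v$ with $0\le v_j\le\max(\beta_j-\alpha_j,0)$ and $\sum v_j=r$
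such that}
$$h(\alpha)+h(\beta)\le h(\alpha-re_i+v)+h(\beta+re_i-v).$$

For (i) take $\max_\beta(h(\beta)-N\sum_j|\alpha_j-\beta_j|)$ and let
$N\to\infty$. These functions are M-concave by the convolution theorem
\cite[Theorem 6.13]{mu}.

Part (ii) follows from Murota's multiple exchange theorem \cite{mu18}. It says that
if $X,Y$ are bases of a valuated matroid $\omega$ and $I\subset X\setminus Y$, then
there is $J\subset Y\setminus X$ with
$$\omega(X)+\omega(Y)\le\omega((X\setminus I)\cup J)+\omega((Y\setminus J)\cup I).$$
To apply it, take $d$ elements of each of $n$ colours. On $d$-element sets let
$\omega$ be the value of $h$ at the vector of colour counts; this is a valuated
matroid. Represent $\alpha,\beta$ by sets $X,Y$ which are nested in each colour,
and let $I$ be the part of $X\setminus Y$ of colour $i$.

The next lemma holds in any number of variables. Its condition is known to be
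necessary for stability, and was studied as such by Wagner \cite{wa}. For $n=3$ the
sufficiency goes back to the arguments of \cite{sp} and \cite{br10}.

{\bf Lemma 1.} {\it Let $f=\sum a_\alpha x^\alpha\not\equiv0$ be a form with
nonnegative coefficients. Suppose that for every $S\subset\{1,\dots,n\}$ and every
positive vector $x$ the polynomial
\begin{equation}\label{test}
g(t)=\sum_\alpha a_\alpha x^\alpha\,t^{\alpha(S)}
\end{equation}
has only real zeros. Then $f$ is stable.}

{\it Proof of Lemma 1.} We may assume that no variable divides $f$. For
$x\in{\bf R}^n$ write $x=x^+-x^-$, where $x^\pm$ are nonnegative with disjoint
supports, and put $g_x(t)=f(x^++tx^-)$. The coefficients of $g_x$ are continuous in
$x$, and $g_x(-1)=f(x)$. If no coordinate of $x$ vanishes, then $g_x\not\equiv0$ and
its zeros are real and nonpositive. By Hurwitz's theorem the same is true of the
zeros whenever $g_x\not\equiv0$.

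Consequently, if $f(x)\ne0$, then $g_x$ has no zero on the unit circle. So the
number $N(x)$ of its zeros in the open unit disc is locally constant on
$\{f\ne0\}$. It equals $0$ for positive $x$, and $d=\deg f$ for negative $x$.

Fix a positive vector $a$. For generic real $b$ the line $x=sa+b$ misses all the
sets $\{f=0,\ x_i=0\}$, which have codimension at least two. Let $s_0$ be a real
zero of $f(sa+b)$, and let $\nu$ be the multiplicity of $-1$ as a zero of
$g_{s_0a+b}$. Then $N$ changes by at most $\nu$ as $s$ passes through $s_0$.

Near $s_0$ the function $g_{sa+b}(t)$ is a polynomial in $s$ and $t$. Its $\nu$
zeros near $t=-1$ are Puiseux series in $s-s_0$, real for real $s$ on both sides of
$s_0$. Their leading exponents are therefore integers, so these zeros are
$-1+O(s-s_0)$. Hence $f(sa+b)=g_{sa+b}(-1)$ vanishes at $s_0$ to order at least
$\nu$.

Along the line $N$ goes from $d$ to $0$. Thus $f(sa+b)$ has $d$ real zeros, counted
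with multiplicity. By continuity this holds for all real $b$. In particular
$f(b+ia)\ne0$. $\Box$

We turn to the theorem. Forms in fewer variables are special forms in five
variables, so let $n=5$. A nonzero limit of stable forms is stable, so by
Lemma~A(i) we may assume that all coefficients of $f\in H_5(c)$ are positive.

Put $q=1/c$. Below, all constants implied by $O(\cdot)$ are absolute, and $q$ is
smaller than a suitable absolute constant.

We verify the condition of Lemma 1. Replacing $S$ by its complement amounts to
replacing $t$ by $1/t$, so we may assume $1\le|S|\le2$. Fix a positive vector $x$
and put $w(\alpha)=a_\alpha x^\alpha$, with $w=0$ outside $\Delta(5,d)$. The
definition of $H_5(c)$ gives the following exchange inequality. If
$w(\alpha)w(\beta)>0$ and $\alpha_i>\beta_i$, then for some $j$ with
$\alpha_j<\beta_j$
\begin{equation}\label{ex}
w(\alpha)w(\beta)\le q^{(\alpha_i-\beta_i-1)+(\beta_j-\alpha_j-1)}\,
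w(\alpha-e_i+e_j)\,w(\beta+e_i-e_j).
\end{equation}
Put $M_k=\max\{w(\alpha):\alpha(S)=k\}$ for $0\le k\le d$.

{\bf Lemma 2.} {\it $M_{k-1}M_{k+1}\le M_k^2$ and
$M_{k-1}M_{k+2}\le qM_kM_{k+1}$.}

{\it Proof of Lemma 2.} Let $\alpha,\beta$ attain the two maxima on the left, with
$\alpha(S)-\beta(S)$ equal to $2$ or $3$. Apply (\ref{ex}) with the index $i\in S$
for which $\alpha_i-\beta_i$ is largest. If $j\in S$, then
$\alpha_i-\beta_i\ge3$. The new pair then has the same values of $\alpha(S)$ and
$\beta(S)$ and a strictly larger product, which is impossible. So $j\notin S$, and
the first inequality follows. In the second case $\alpha_i-\beta_i\ge2$, which
supplies the factor $q$. $\Box$

For $0<k<d$ put $\tau_k=(M_{k-1}/M_{k+1})^{1/2}$. By Lemma 2,
$\tau_{k+1}/\tau_k\ge q^{-1/2}$. We shall find an absolute constant $K$ and numbers
\begin{equation}\label{goal}
t_k\in[\tau_k/K,\,K\tau_k]\qquad\mbox{with}\qquad(-1)^kg(-t_k)>0 .
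\end{equation}
For small $q$ these numbers increase with $k$. Since $g(0)>0$ and $g$ has degree $d$
and positive leading coefficient, $g$ then has $d$ real zeros, as required.

Fix $k$. Multiplying the $x_i$, $i\in S$, by $\tau_k$, and $f$ by a constant, we may
assume that
$$\tau_k=1,\qquad M_k=1,\qquad M_{k-1}=M_{k+1}=m\le1 .$$
By Lemma 2 we then have $w\le1$ everywhere.

{\it Case 1: $m\le1/500$.} Let $w(\mu)=1$ and $\mu(S)=k$. By (\ref{ex}), if
$\max_i|\alpha_i-\mu_i|=r\ge1$, then $w(\alpha)\le q^{r-1}$. So the points with
$r\ge2$ have total weight $O(q)$. There are at most $3^5$ other points. Those among
them with $\alpha(S)-k$ odd have $\alpha(S)=k\pm1$, and so have weight at most $m$.
Therefore
$$(-1)^kg(-1)\ge1-243m-O(q)>0,$$
and we take $t_k=1$.

{\it Case 2: $m>1/500$.} Let $\mu^\pm$ attain $M_{k\pm1}$. If they differed by $2$
or more in some coordinate, (\ref{ex}) would give $m^2\le q$, which is false. Hence
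$|S|=2$, and after renumbering the variables
$$S=\{1,2\},\qquad \mu^+-\mu^-=e_1+e_2-e_3-e_4 .$$
Translate the lattice so that $\mu^+=e_1+e_2$ and $\mu^-=e_3+e_4$. From now on,
points are vectors of ${\bf Z}^5$ with coordinate sum $2$. The function $w$ is still
$q^{\|\alpha\|^2/2}$ times the exponential of an M-concave function.

Let $\rho(\alpha)$ be the largest of the distances from
$\alpha_1,\dots,\alpha_4$ to $[0,1]$ and from $\alpha_5$ to $[-1,1]$. For a pair put
$\rho(\alpha,\beta)=\max(\rho(\alpha),\rho(\beta))$. The points with $\rho=0$ form
the {\it core}. They are the fourteen points
$$\sum_{i\in I}e_i+(2-|I|)e_5,\qquad I\subset\{1,2,3,4\},\quad 1\le|I|\le3 .$$
We denote such a point by $I$, and its weight by $w_I$. Thus $w_{12}=w_{34}=m$. By
(\ref{ex}), $m^2\le\max(w_{14}w_{23},w_{13}w_{24})$. Interchanging the indices $3$
and $4$ if necessary, we obtain
\begin{equation}\label{big}
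w_{12},\ w_{34},\ w_{14},\ w_{23}\ \ge\ m^2>500^{-2}.
\end{equation}

A point $\alpha$ outside the core differs by $\rho(\alpha)+1$, in some coordinate,
from one of the points $\mu^\pm$. So (\ref{ex}) gives points $\alpha',\mu'$ with
\begin{equation}\label{dec}
w(\alpha)=O(q^{\rho(\alpha)})\,w(\alpha')w(\mu'),\qquad
\alpha'+\mu'=\alpha+\mu^\pm .
\end{equation}
In particular $w(\alpha)=O(q^{\rho(\alpha)})$.

Let $L_{ij}$ be the set of points with $\alpha_1=i$, $\alpha_2=j$, and put
$$W_{ij}=\sum_{\alpha\in L_{ij}}w(\alpha),\qquad
G(t)=\sum_{i,j}W_{ij}(-t)^{i+j},\qquad
A(t)=\sum_iW_{i0}(-t)^i .$$
Then $(-1)^kg(-t)=-t^{k-1}G(t)$. By (\ref{big}) and (\ref{dec}), $W_{00}$ and
$W_{10}$ lie between two positive absolute constants. Also
$A(t)=W_{00}-W_{10}t+O(q)$ on every fixed compact subinterval of $(0,\infty)$. Hence
$A$ has a zero $t\in[1/K,K]$, where $K$ is absolute. We fix this $t$. Since
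$A(t)\sum_jW_{0j}(-t)^j=0$, we have
\begin{equation}\label{main}
-W_{00}\,G(t)=\sum_{i\ne0,\ j\ne0}D_{ij}(-t)^{i+j},\qquad
D_{ij}=W_{i0}W_{0j}-W_{ij}W_{00}.
\end{equation}
It remains to prove that this sum is positive.

The sum may be arbitrarily small compared with $q$, so the errors must be measured
on a finer scale. Put
$$\lambda(\alpha)=(\lambda_1(\alpha),\lambda_2(\alpha))
=(\alpha_1+\alpha_3-1,\ \alpha_2+\alpha_4-1).$$
Then $\lambda(\mu^\pm)=0$ and $\lambda_1(\alpha)+\lambda_2(\alpha)=-\alpha_5$. Call
a pair $\alpha,\beta$ {\it skew} if $\lambda(\alpha)$ and $\lambda(\beta)$ differ in
both coordinates. Let $E$ be the maximum of $w(\alpha)w(\beta)$ over skew pairs. The
pair $13,\,12$ is skew and both weights are positive, so $E>0$.

{\bf Lemma 3.} {\it If the pair $\alpha,\beta$ is skew, then
$w(\alpha)w(\beta)=O(q^{\rho(\alpha,\beta)}E)$.}

{\it Proof of Lemma 3.} We may assume $\rho(\alpha)=\rho(\alpha,\beta)\ge1$. Apply
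(\ref{dec}). We claim that two of the points $\alpha',\mu',\beta,\mu^+$ form a skew
pair.

Otherwise any two of their images under $\lambda$ agree in some coordinate. Then all
four agree in one and the same coordinate, and this coordinate is $0$ because
$\lambda(\mu^+)=0$. It also vanishes for
$\lambda(\alpha)=\lambda(\alpha')+\lambda(\mu')$. So the pair $\alpha,\beta$ is not
skew, a contradiction.

Since $w\le1$, the claim gives $w(\alpha')w(\mu')w(\beta)\,m\le E$. $\Box$

Let $D^0$ be the part of $D_{11}$ which comes from pairs of core points:
\begin{align*}
D^0={}&(w_{13}+w_{14}+w_1+w_{134})(w_{23}+w_{24}+w_2+w_{234})\\
&-(w_{12}+w_{123}+w_{124})(w_{34}+w_3+w_4).
\end{align*}

{\bf Lemma 4.} {\it $D^0\ge\delta E$ with an absolute constant $\delta>0$.}

{\it Proof of Lemma 4.} Apply (\ref{ex}) to each of the nine subtracted products:
\begin{align*}
w_{12}w_{34}&\le w_{13}w_{24}+w_{14}w_{23},\\
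w_{12}w_3&\le w_{13}w_2+w_1w_{23},&
w_{12}w_4&\le w_{14}w_2+w_1w_{24},\\
w_{123}w_{34}&\le w_{13}w_{234}+w_{134}w_{23},&
w_{124}w_{34}&\le w_{14}w_{234}+w_{134}w_{24},\\
w_{124}w_3&\le w_1w_{234}+q\,w_{13}w_{24},&
w_{123}w_4&\le w_{134}w_2+q\,w_{13}w_{24},\\
w_{123}w_3&\le q\,w_{13}w_{23},&
w_{124}w_4&\le q\,w_{14}w_{24}.
\end{align*}
The twelve terms on the right without the factor $q$ are distinct terms of the first
product in $D^0$. Its four remaining terms have the sum
$$E_0=w_{13}w_{23}+w_{14}w_{24}+w_1w_2+w_{134}w_{234}.$$
By (\ref{big}), $w_{13}+w_{24}=O(E_0)$. Hence $D^0\ge(1-O(q))E_0$, and it suffices
to show that $E=O(E_0)$.

By Lemma 3 the maximum $E$ is attained at a pair of core points. If this pair
contains $13$ or $24$, we are done. On the other core points $\lambda$ takes the
following values:
$$\begin{array}{c|c|c|c|c}
12,\,34,\,14,\,23&1,\,3&2,\,4&123,\,134&124,\,234\\ \hline
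(0,0)&(0,-1)&(-1,0)&(1,0)&(0,1)
\end{array}$$
The second and third lines of the display above, together with (\ref{big}), give
\begin{align*}
w_3&=O(w_1+w_{13}),& w_4&=O(w_2+w_{24}),\\
w_{123}&=O(w_{134}+w_{13}),& w_{124}&=O(w_{234}+w_{24}).
\end{align*}
This settles the skew pairs of two singletons and those of two triples.

For a skew pair made of a singleton and a triple, apply (\ref{ex}) with $i=5$. It
produces two core points with fifth coordinate $0$, whose images under $\lambda$ add
up to $\pm(1,-1)$. One of these points is $13$ or $24$. So the product of the
weights is at most $w_{13}+w_{24}$. $\Box$

Now we treat the other pairs in (\ref{main}). The number $D_{ij}$ is the sum of
$w(\alpha)w(\beta)$ over $L_{i0}\times L_{0j}$ minus the same sum over
$L_{ij}\times L_{00}$. We match the non-skew pairs of these two sets as follows.

If $\lambda_2(\alpha)=\lambda_2(\beta)$, interchange the coordinates numbered $2$
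and $4$ between $\alpha$ and $\beta$. Otherwise
$\lambda_1(\alpha)=\lambda_1(\beta)$; in this case interchange the coordinates
numbered $1$ and $3$, and reverse the order of the pair. This rule is a bijection
between the non-skew pairs of the two sets, and it preserves $\rho(\alpha,\beta)$.

{\bf Lemma 5.} {\it If the pairs $\alpha,\beta$ and $\hat\alpha,\hat\beta$ are
matched and $\rho=\rho(\alpha,\beta)$, then}
$$|w(\alpha)w(\beta)-w(\hat\alpha)w(\hat\beta)|=O(q^{\rho/2}E).$$

{\it Proof of Lemma 5.} We may assume that
$w(\alpha)w(\beta)>w(\hat\alpha)w(\hat\beta)$, and we bound the larger product. We
consider the interchange of coordinates $2$ and $4$; the other case is symmetric.
The two pairs are different, so for some labelling $\{i,i'\}=\{2,4\}$ we have
$$\alpha_i-\beta_i=\beta_{i'}-\alpha_{i'}=r>0 .$$

Take $v$ from Lemma A(ii), and put $\gamma=\alpha-re_i+v$ and
$\gamma'=\beta+re_i-v$. For each $l$, the numbers $\gamma_l,\gamma'_l$ lie between
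$\alpha_l$ and $\beta_l$ and have the same sum as these. Let
$s_l=\max(\alpha_l,\beta_l)-\max(\gamma_l,\gamma_l')$. Then
$$\tfrac12(\alpha_l^2+\beta_l^2-\gamma_l^2-\gamma_l'^2)
=s_l(|\alpha_l-\beta_l|-s_l)\ge s_l .$$
With $s=\sum_l s_l$ it follows that
\begin{equation}\label{mult}
w(\alpha)w(\beta)\le q^{s}\,w(\gamma)w(\gamma'),\qquad
s+\rho(\gamma,\gamma')\ge\rho .
\end{equation}
If $v=re_{i'}$, then $\gamma,\gamma'$ is the pair $\hat\alpha,\hat\beta$, and
(\ref{mult}) contradicts our assumption. Hence
$$\lambda_2(\gamma)<\lambda_2(\alpha)=\lambda_2(\beta)<\lambda_2(\gamma').$$

If the pair $\gamma,\gamma'$ is skew, then (\ref{mult}) and Lemma 3 give
$w(\alpha)w(\beta)=O(q^\rho E)$.

If it is not skew, then
$\lambda_1(\gamma)=\lambda_1(\gamma')=\frac12(\lambda_1(\alpha)+\lambda_1(\beta))$.
It follows that $\gamma_5\ne\gamma_5'$, so $\alpha_5\ne\beta_5$, and therefore
$\lambda_1(\alpha)\ne\lambda_1(\beta)$. Thus both pairs $\alpha,\gamma$ and
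$\beta,\gamma'$ are skew. By (\ref{mult}) and Lemma 3,
$$(w(\alpha)w(\beta))^2\le w(\alpha)w(\gamma)\cdot w(\beta)w(\gamma')
=O(q^{\rho}E^2).\qquad\Box$$

We can now estimate (\ref{main}). If $ij\ne0$ and $(i,j)\ne(1,1)$, then every pair
occurring in $D_{ij}$ has $\rho\ge1$. So the pairs with $\rho=0$ contribute exactly
$t^2D^0$.

There are at most $(2\rho+3)^{10}$ pairs of points with a given value of $\rho$, and
for each of them $t^{i+j}\le K^{2\rho+2}$. Apply Lemma 3 to the skew pairs and
Lemma~5 to the matched pairs. The total contribution of the pairs with $\rho\ge1$ is
then
$$O\Big(E\sum_{\rho\ge1}(2\rho+3)^{10}K^{2\rho+2}q^{\rho/2}\Big)=O(q^{1/2}E).$$
By Lemma 4,
$$-W_{00}\,G(t)\ge\big(\delta K^{-2}-O(q^{1/2})\big)E>0 .$$
This gives (\ref{goal}) in Case 2 and finishes the proof of Theorem 1. $\Box$

\section{Proof of Theorem 2.}

Inequalities (\ref{rh}) are invariant under positive scalings of the variables, so
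in (i) we may take $x_1=x_2=1$. Fix $0<k<d$ and put $N=d-k$. Denote the coefficients
in three consecutive rows by
$$\ell_i=a_{(i,N+1-i,k-1)},\qquad b_i=a_{(i,N-i,k)},\qquad s_i=a_{(i,N-1-i,k+1)}.$$
Then $p_{k-1}=\sum\ell_i$, $p_k=\sum b_i$ and $p_{k+1}=\sum s_i$. Put
$$u_i=\ell_{i+1}/b_i\quad(0\le i\le N),\qquad
v_i=b_{i+1}/\ell_{i+1}\quad(-1\le i\le N-1).$$
For $\beta=(i,N-1-i,k-1)$, where $0\le i\le N-1$, the three inequalities (\ref{rh})
read
$$u_i\ge c\,u_{i+1},\qquad v_{i-1}\ge c\,v_i,\qquad s_i\le b_iv_i/c .$$

Take $R>c$. Extend $u$ and $v$ to all of ${\bf Z}$ so that each new quotient
$u_i/u_{i+1}$ or $v_i/v_{i+1}$ equals $R$. Extend $b$ by the rule
$b_{i+1}=b_iu_iv_i$, and put $B(z)=\sum_{i\in{\bf Z}}b_iz^i$. The identity
$\ell_{i+1}=b_iu_i$ now holds for $-1\le i\le N$. Therefore
\begin{equation}\label{rows}
p_{k-1}p_{k+1}\le\frac1c\sum_{i\in{\bf Z}}b_iu_i\sum_{i\in{\bf Z}}b_iv_i,
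\qquad\lim_{R\to\infty}B(1)=p_k .
\end{equation}

{\bf Lemma 6.} $\displaystyle\sum_ib_iu_i\sum_ib_iv_i\le c^{-1}B(c)B(1/c)$.

{\it Proof of Lemma 6.} For $i\le j$ we have
$(u_i-c^{j-i}u_j)(v_i-c^{j-i}v_j)\ge0$, that is,
$$u_iv_j+u_jv_i\le c^{i-j}u_iv_i+c^{j-i}u_jv_j .$$
This inequality is symmetric in $i$ and $j$, so it holds for all of them. Multiply
it by $b_ib_j$, sum over $i,j$, and use $b_iu_iv_i=b_{i+1}$. $\Box$

The next lemma compares $b$ with a discrete Gaussian sequence. It uses the standard
argument with two sign changes for relatively log-concave distributions; see
\cite{wh}.

{\bf Lemma 7.} $\displaystyle\frac{B(c)B(1/c)}{B(1)^2}\le
c^{1/2}\left(\frac{\vartheta(0)}{\vartheta(1/2)}\right)^2$.

{\it Proof of Lemma 7.} Consider the probability distributions
$$P_i=b_i/B(1),\qquad Q_i=c^{-(i-y)^2}/\vartheta(y)\qquad(i\in{\bf Z}).$$
The mean of $Q$ is continuous in $y$ and increases by $1$ when $y$ does. So we can
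choose $y$ for which $P$ and $Q$ have the same mean.

At each step the quotient $b_{i+1}/b_i=u_iv_i$ decreases by a factor of at least
$c^2$, while $Q_{i+1}/Q_i$ decreases by exactly $c^2$. Hence $P_i/Q_i$ is
log-concave. It tends to $0$ as $i\to\pm\infty$, because $R>c$. Consequently
$I=\{i:P_i\ge Q_i\}$ is a finite nonempty interval.

Let $\varphi(i)=c^i$ or $\varphi(i)=c^{-i}$. By convexity there is an affine function
$\psi$ with $\varphi\le\psi$ on $I$ and $\varphi\ge\psi$ outside $I$. Then
$$\sum_i\varphi(i)(P_i-Q_i)=\sum_i(\varphi(i)-\psi(i))(P_i-Q_i)\le0 .$$
Completing the square gives
$\sum_ic^{\pm i}Q_i=c^{\pm y+1/4}\,\vartheta(y\pm\frac12)/\vartheta(y)$. Therefore
$$\frac{B(c)B(1/c)}{B(1)^2}\le
c^{1/2}\,\frac{\vartheta(y+\frac12)\,\vartheta(y-\frac12)}{\vartheta(y)^2}.$$
Finally, put $\sigma=e^{-\pi^2/\log c}$. Poisson summation and Jacobi's triple
product give
$$\vartheta(y)=\sqrt{\frac{\pi}{\log c}}\ \prod_{j\ge1}(1-\sigma^{2j})
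(1+2\sigma^{2j-1}\cos2\pi y+\sigma^{4j-2}).$$
So $\vartheta(1/2)\le\vartheta(y)\le\vartheta(0)$ for all real $y$, and the lemma
follows. $\Box$

By (\ref{rows}) and Lemmas 6 and 7, $p_{k-1}p_{k+1}\le B(1)^2/\Phi(c)$. Letting
$R\to\infty$ proves (i).

If $c\ge c_*$, then (\ref{rh}) also holds with the constant $c_*$. By (i) and
Theorem~A, the polynomial (\ref{test}) has only real zeros for $S=\{3\}$. By symmetry
this is true for every one-element set $S$, and by passing to complements it is true
for every $S$. Lemma 1 now gives (ii). $\Box$

\section{Proof of Theorem 3.}

Let $c>1$ and $0<\varepsilon\le1$, and let $d$ be even. Consider
$$f_{d,\varepsilon}=\sum_{\alpha\in\Delta(3,d)}
c^{-\|\alpha\|^2/2}\,\varepsilon^{\max(\alpha_3-2,\,0)}\,x^\alpha .$$
This form satisfies (\ref{rh}). Indeed, the first factor gives equality in
(\ref{rh}), and the second factor is a log-concave function of $\alpha_3$.

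For $k=0,1,2$ the number $p_k=p_k(1,1)$ does not depend on $\varepsilon$, and
$$p_k=c^{-k^2/2-(d-k)^2/4}\sum_{i=0}^{d-k}c^{-(i-(d-k)/2)^2}.$$
Since $d$ is even, it follows that
\begin{equation}\label{lim}
\lim_{d\to\infty}\frac{p_1^2}{p_0p_2}
=c^{3/2}\,\frac{\vartheta(1/2)^2}{\vartheta(0)^2}=\Phi(c).
\end{equation}

Together with Theorem 2(i), this shows that $\Phi(c)$ is the infimum of the quotients
$p_k^2/(p_{k-1}p_{k+1})$ over all forms satisfying (\ref{rh}). Hence $\Phi$ is
nondecreasing. It is analytic, $\Phi(c)\le c^{3/2}$, and $\Phi(c)\sim4c$ as
$c\to\infty$. So $\Phi$ is strictly increasing and takes the value $4$ exactly once,
as was asserted after (\ref{phi}).

In part (i) it is enough to consider $1<c<c_*$. By (\ref{lim}) we can fix $d$ with
$p_1^2<4p_0p_2$. As $\varepsilon\to0$, the polynomial $f_{d,\varepsilon}(1,1,t)$ tends
to $p_0+p_1t+p_2t^2$. So for small $\varepsilon$ it has a zero $t$ in the upper
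half-plane. The numbers $1$ and $t$ lie in a common open half-plane bounded by a line
through $0$. By homogeneity, $f_{d,\varepsilon}$ is not stable. This proves (i).

The same forms give necessity in part (ii) of the Corollary of Theorem~2. If
$\Phi(c)<\kappa_m$, fix $d$ such that $p_1^2=4p_0p_2\cos^2\phi$ with
$\frac{\pi}{m+1}<\phi<\frac\pi2$. The Toeplitz matrix of the sequence $p_0,p_1,p_2$
has the tridiagonal minors
$$(p_0p_2)^{j/2}\,\frac{\sin(j+1)\phi}{\sin\phi},\qquad j=1,2,\dots$$
One of these with $j\le m$ is negative. The corresponding minor for
$f_{d,\varepsilon}$ is negative when $\varepsilon$ is small.

For (ii), let $h=0$ on the indicator vectors of the $28$ bases of the Fano matroid,
and $h=-\infty$ elsewhere. This function is M-concave, and $\|\alpha\|^2=3$ wherever
it is finite. So for every $c$ the class $H_n(c)$, $n\ge7$, contains a positive
multiple of the basis generating polynomial of the Fano matroid. That polynomial is
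not stable \cite{cosw}. By Lemma A(i) it is a limit of forms in $H_n(c)$ with
positive coefficients, and these cannot all be stable. $\Box$

\end{document}
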